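\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[Higman-Thompson groups by substitution]{Isomorphisms of Higman-Thompson groups by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Higman and Pardo that the pair $(n,\gcd(n-1,r))$ is a complete isomorphism invariant of the simple group $G_{n,r}^+$. The isomorphisms come from substitutions in two equations and one identity between $2\times2$ matrices.
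\end{abstract}

\maketitle

\section*{Introduction}

An infinite set can be put in bijection with its own $n$-th power, and the sets equipped with such a bijection form a variety of algebras. In 1974 Higman \cite{Higman} studied the automorphism group $G_{n,r}$ of the free algebra on $r$ generators in this variety. Extending Thompson's work on $G_{2,1}$, he proved that its commutator subgroup $G_{n,r}^+$ is infinite, simple and finitely presented. He also proved that $G_{n,r}^+$ determines $n$ and $\gcd(n-1,r)$.

That these two numbers determine the group was shown much later by Pardo \cite{Pardo}. He realized $G_{n,r}$ as a group of matrices over a Leavitt algebra, and applied an isomorphism of Abrams, \'Anh and Pardo \cite{AAP}. The hard step on this route is to show that certain carefully filled matrices generate a full matrix ring. Dicks and Mart\'{\i}nez-P\'erez \cite{DMP} streamlined that step, and Khanh and Thanh \cite{KT} have recently given another version of it. Gorazd \cite{Gorazd} avoids rings: he develops a theory of gluing diagrams, with criteria for the induced maps to be isomorphisms, and builds suitable diagrams by the Euclidean algorithm. The isomorphisms can also be deduced from the classification of groupoids of shifts of finite type (see \cite[Section 6]{Matui}), which rests on the theorems of Franks \cite{Franks} and Huang \cite{Huang} on flow equivalence.

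Here we obtain the isomorphisms directly from Higman's definition. We rewrite the equation $y=y^n$ as two equations in two unknowns, and record their exponents in a $2\times2$ matrix $D$. Substituting one equation into the other is a row operation, and changing an unknown is a column operation. Each step is visibly reversible, so there is no generation or surjectivity statement to prove. An explicit identity $DU=U'D$ then shows that $r$ may be multiplied by any number prime to $n-1$.

Several ingredients have precedents. Row and column operations on the matrix $A-I$ of a graph are Franks' tool \cite{Franks}. Huang \cite{Huang} realized automorphisms of its cokernel by flow equivalences, and operations that keep track of a distinguished vector appear in \cite[Section 3]{AER}. Lemma \ref{L:moves} is an analogue of the invariance of diagram groups under Tietze-type moves, due to Guba and Sapir \cite{GS}. For generalizations of Higman's algebras to graphs, see \cite{Garner}. Like \cite{Gorazd}, we use the Euclidean algorithm. What we contribute is a setting in which the operations take a few lines to justify, and the reduction of the problem to one matrix identity. No result of the papers cited in this paragraph is used.

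Section 1 recalls the groups. Section 2 constructs the isomorphisms, using only the definition of $G_{n,r}$. Section 3 completes the classification. For completeness it includes a proof of Higman's half of the theorem, by his method of counting conjugacy classes \cite[Section 6]{Higman}.

\section{Background on Higman-Thompson groups}

Throughout, $n\geq2$ and $r\geq1$ are integers, $d=n-1$, and $\N=\{0,1,2,\dots\}$.

Consider sets $S$ equipped with a bijection $S\to S^n$, written $u\mapsto(ua_1,\dots,ua_n)$. A homomorphism is a map commuting with the operations $a_i$. Let $V_{n,r}$ be the free algebra of this kind on a set $X_r$ of $r$ elements. The \emph{Higman-Thompson group} is $G_{n,r}=\operatorname{Aut}(V_{n,r})$, and $G_{n,r}^+$ is its commutator subgroup. This is the definition of \cite{Higman}; for the equivalent description by cofinite isomorphisms, see \cite[Section 1]{Pardo}.

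A \emph{basis} is a finite free generating set of $V_{n,r}$. Choosing an image for an element $b$ amounts to choosing images for $ba_1,\dots,ba_n$. So, replacing a member $b$ of a basis by these $n$ elements gives another basis. A basis obtained from $B$ by finitely many such replacements is an \emph{expansion} of $B$. The expansions of $X_r$ have sizes $r,r+d,r+2d,\dots$, whence
\begin{equation}\label{E:cong}
G_{n,r}\cong G_{n,s}\quad\text{whenever } r\equiv s\pmod d.
\end{equation}

Let $W_n$ be the free monoid on $a_1,\dots,a_n$. The following standard facts are needed only in Section 3. The first two are from \cite[Section 2]{Higman}, in particular Lemma 2.4 and its first corollary (see also \cite[Section 3]{BDR}). The third is from \cite[Section 5]{Higman}.
\begin{enumerate}
\item[(F1)] If $B$ is a basis, the elements $b\alpha$, with $b\in B$ and $\alpha\in W_n$, are pairwise distinct.
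\item[(F2)] Any bases $B_1,\dots,B_k$ have a unique common expansion $C$ such that $CW_n=B_1W_n\cap\dots\cap B_kW_n$.
\item[(F3)] If $n$ is even, then $G_{n,r}^+=G_{n,r}$. If $n$ is odd, then $G_{n,r}^+$ is the kernel of a homomorphism $G_{n,r}\to\{\pm1\}$ whose value on an element permuting an expansion of $X_r$ is the sign of that permutation.
\end{enumerate}

\section{Isomorphisms by substitution}

We first extend the definition of $G_{n,r}$ to several sets and several bijections.

\begin{defi}\label{D:system}
A \emph{system} $P$ consists of finitely many letters and a finite list of equations $u=v$ between nontrivial commutative monomials in those letters. Given a set $S_x$ for each letter $x$, and a monomial $w=x^iy^j\cdots$, put $S_w=S_x^i\times S_y^j\times\cdots$. We identify $S_{uv}$ with $S_u\times S_v$ by a fixed reordering of coordinates.

A \emph{$P$-algebra} $S$ is such a family of sets, together with a bijection $S_u\to S_v$ for each equation $u=v$. No compatibility between these bijections is required. A \emph{homomorphism} $S\to T$ is a family of maps $S_x\to T_x$ which, applied coordinatewise, commute with the bijections.

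A $P$-algebra $F$ is \emph{free on the monomial $w$} if there is $f\in F_w$ such that $\varphi\mapsto\varphi(f)$ is a bijection $\operatorname{Hom}(F,S)\to S_w$ for every $P$-algebra $S$. The $P$-algebras form a many-sorted variety, whose operations are the coordinates of the bijections and of their inverses. So $F$ exists and is unique up to isomorphism. We put $G(P;w)=\operatorname{Aut}(F)$.
\end{defi}

In this notation, the definition of the Higman-Thompson group reads
$$G_{n,r}=G(y=y^n;\ y^r).$$

\begin{lem}\label{L:moves}
The following moves do not change $G(P;w)$, up to isomorphism.
\begin{enumerate}
\item[(a)] Given an equation with sides $u$ and $v$, in either order, replace a factor $u$ by $v$ in $w$, or in one side of another equation.
\item[(b)] Add or delete a letter $z$ together with an equation $z=u$, where $z$ does not occur in $u$, in $w$, or in any other equation.
\end{enumerate}
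\end{lem}
\begin{proof}
(a) Suppose that $tu$ is replaced by $tv$. In each algebra, the given equation provides a bijection $\theta\colon S_{tu}\to S_{tv}$, and these bijections commute with homomorphisms. Thus an algebra that is free on $tu$ by means of $f$ is free on $tv$ by means of $\theta(f)$. This settles the case $w=tu$.

If instead $u'=tu$ is another equation, with bijection $\beta$, replace $\beta$ by $\theta\beta\colon S_{u'}\to S_{tv}$. This is reversible, since the equation providing $\theta$ is kept. A family of maps respecting that equation commutes with $\beta$ if and only if it commutes with $\theta\beta$. Hence the algebras of the two systems correspond bijectively, with the same sets and the same homomorphisms, and so their free algebras on $w$ correspond.

(b) Every algebra $S$ of the smaller system extends to the larger one, by taking $S_z=S_u$. If $S$ and $T$ are algebras of the larger system, a homomorphism $\varphi$ between their restrictions extends in exactly one way, namely by the composite $S_z\to S_u\xrightarrow{\varphi}T_u\to T_z$. Hence the extension of the free algebra on $w$ is free on $w$, and has the same automorphisms.
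\end{proof}

In particular, given an equation $x=u$ with $x$ not occurring in $u$, we may \emph{eliminate} $x$: replace all its other occurrences by $u$ using (a), and then delete it using (b).

Call a matrix $M=\smat abce$ over $\N$ \emph{admissible} if $b,c\geq1$. For such a matrix and a nonzero row $\xi=(i,j)\in\N^2$, put
$$\Gamma(M,\xi)=G\bigl(x=x^{1+a}y^b,\ \ y=x^cy^{1+e};\ \ x^iy^j\bigr).$$
Let $SL_2(\N)$ be the monoid of $2\times2$ matrices over $\N$ with determinant $1$. Their diagonal entries are positive, so multiplication by them on either side preserves admissibility.

\begin{lem}\label{L:rowcol}
If $M$ is admissible, $0\neq\xi\in\N^2$ and $U\in SL_2(\N)$, then
$$\Gamma(UM,\xi)\cong\Gamma(M,\xi)\cong\Gamma(MU,\xi U).$$
\end{lem}
\begin{proof}
The monoid $SL_2(\N)$ is generated by $E=\smat1101$ and $E'=\smat1011$. Indeed, if one row of $U=\smat pq{p'}{q'}$ is entrywise at least the other, subtract the smaller row from the larger and use induction on the sum of the entries. Otherwise $p>p'$ and $q'>q$, as $\det U>0$. Then $1=\det U\geq1+p'+q$, so $U$ is the identity.

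Interchanging the letters $x$ and $y$ interchanges the roles of $E$ and $E'$. So it is enough to treat $U=E$.

\emph{Rows.} Since $b\geq1$, we may substitute the second equation for one factor $y$ in the first. The first equation becomes $x=x^{1+a+c}y^{b+e}$, and we have the data defining $\Gamma(EM,\xi)$.

\emph{Columns.} Add a letter $z$ with the equation $z=x^{1+a}y^{b-1}$, and use it to rewrite the first equation as $x=zy$. Now eliminate $x$. What remains is
$$z=z^{1+a}y^{a+b},\qquad y=z^cy^{1+c+e},$$
with the monomial $z^iy^{i+j}$. After renaming $z$ as $x$, these are the data defining $\Gamma(ME,\xi E)$.
\end{proof}

\begin{prop}\label{P:unit}
If $l\geq1$ is prime to $d$, then $G_{n,r}\cong G_{n,rl}$.
\end{prop}
\begin{proof}
The equations of the admissible matrix $D=\smat0d10$ are $x=xy^d$ and $y=xy$. Use the second to replace a factor $xy$ by $y$ in the first, which becomes $x=y^d$. Eliminating $x$ leaves $y=y^n$. Therefore
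\begin{equation}\label{E:D}
\Gamma(D,(i,j))\cong G_{n,\,di+j}.
\end{equation}
Choose $k,t\in\N$ with $kl-dt=1$. Then
$$U=\mat kdtl\quad\text{and}\quad U'=\mat l{dt}1k$$
belong to $SL_2(\N)$, and
$$DU=\mat{dt}{dl}kd=U'D.$$
Since $(0,r)U=(rt,rl)$, Lemma \ref{L:rowcol} gives
$$\Gamma(D,(0,r))\cong\Gamma(DU,(rt,rl))=\Gamma(U'D,(rt,rl))\cong\Gamma(D,(rt,rl)).$$
By \eqref{E:D} and \eqref{E:cong}, it follows that $G_{n,r}\cong G_{n,\,drt+rl}\cong G_{n,rl}$.
\end{proof}

\begin{corol}\label{C:gcd}
If $\delta=\gcd(d,r)$, then $G_{n,r}\cong G_{n,\delta}$.
\end{corol}
\begin{proof}
Write $r=\delta r'$ and $d=\delta d'$, and let $c$ be the product of the primes that divide $d$ but not $r'$. Each prime divisor of $d$ divides exactly one of $r'$ and $cd'$, so $l=r'+cd'$ is prime to $d$. As $\delta l=r+cd$, Proposition \ref{P:unit} and \eqref{E:cong} give $G_{n,\delta}\cong G_{n,\delta l}\cong G_{n,r}$.
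\end{proof}

\begin{rema}
The construction is explicit. For $n=5$, $r=1$ and $l=3$, take $k=3$ and $t=2$. Then $U=E(E')^2E$ and $U'=E^2E'E^2$. Performing four column operations and undoing five row operations yields $G_{5,1}\cong G_{5,11}\cong G_{5,3}$.
\end{rema}

\begin{rema}
This section can be read with vector spaces over a field $K$ in place of sets, and endomorphism algebras in place of automorphism groups. An algebra for $y=y^n$ is then a right module over the Leavitt algebra $L=L_K(1,n)$, and the free one on $y^r$ is $L^r$. So the same argument proves $M_r(L)\cong M_{\gcd(n-1,r)}(L)$, which includes the isomorphisms of \cite{AAP}.
\end{rema}

\section{The main result}

It remains to tell the groups apart. We do so by describing the conjugacy classes of elements of finite order in $G_{n,r}^+$.

\begin{defi}
Suppose that $g\in G_{n,r}$ permutes a basis $B$, with $m_k$ cycles of length $k$ for each $k\geq1$. The \emph{type} of $g$ on $B$ is the pair $(I,\mu)$, where
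$$I=\{k\mid m_k>0\}\quad\text{and}\quad\mu=(m_k\bmod d)_{k\in I}\in(\Z/d\Z)^I.$$
For a finite nonempty set $I$ of positive integers, define a subgroup $A_I$ of $(\Z/d\Z)^I$ as follows. If $d$ is odd, it is the whole group. If $d$ is even, it consists of those $\mu$ for which the sum of the $\mu_k$ with $k$ even is even. Finally, consider the homomorphism
$$\sigma_I\colon A_I\to\Z/d\Z,\qquad\sigma_I(\mu)=\sum_{k\in I}k\mu_k.$$
\end{defi}

By (F3), an element of type $(I,\mu)$ on an expansion of $X_r$ lies in $G_{n,r}^+$ exactly when $\mu\in A_I$. Its order is the least common multiple of $I$.

\begin{lem}\label{L:types} {\rm (cf.\ \cite[Section 6]{Higman})}
Taking types gives a bijection from the conjugacy classes of elements of finite order in $G_{n,r}^+$ to the pairs $(I,\mu)$ with $\mu\in\sigma_I^{-1}(r)$.
\end{lem}
\begin{proof}
Let $g\in G_{n,r}^+$ have finite order. Applying (F2) to the bases $g^i(X_r)$ gives an expansion of $X_r$, which $g$ permutes by uniqueness. Its size is congruent to $r$ modulo $d$, so the type of $g$ on it satisfies $\sigma_I(\mu)=r$.

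Suppose that $g$ permutes both a basis $B$ and an expansion $C$ of $B$. Let $b$ run through representatives of the cycles of $B$. By (F1), the sets $C\cap bW_n$ together contain exactly one element of each cycle of $C$, and the cycle of $b\alpha$ has the same length as that of $b$. Each of these sets has size in $1+d\N$. So the types on $B$ and $C$ agree. By (F2), any two bases permuted by $g$ have a common expansion permuted by $g$. Hence the type does not depend on the basis, and is therefore a conjugacy invariant.

Given $\mu\in\sigma_I^{-1}(r)$, choose representatives $m_k\geq r$ of the $\mu_k$. Then $\sum km_k$ is the size of an expansion of $X_r$. A permutation of this expansion with $m_k$ cycles of length $k$, for each $k\in I$, defines an element of $G_{n,r}^+$ of type $(I,\mu)$.

Finally, let $g,g'\in G_{n,r}^+$ have the same type $(I,\mu)$ on expansions $B,B'$ of $X_r$. Expanding once at every element of a $k$-cycle increases $m_k$ by $d$. So we may assume that, for each $k\in I$, both have the same number $m_k\geq2$ of $k$-cycles. A bijection $B\to B'$ matching the cycles extends to $h\in G_{n,r}$ with $hgh^{-1}=g'$. There is also an odd permutation $\tau$ of $B$ commuting with $g$: pick $k\in I$, and rotate one $k$-cycle by one step if $k$ is even, or exchange two $k$-cycles if $k$ is odd. By (F3), at least one of $h$ and $h\tau$ lies in $G_{n,r}^+$, and both conjugate $g$ to $g'$.
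\end{proof}

\begin{theor}[Higman, Pardo]\label{Th:Main}
For integers $n,m\geq2$ and $r,s\geq1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G_{n,r}^+\cong G_{m,s}^+$;
\item[(ii)] $m=n$ and $\gcd(n-1,r)=\gcd(n-1,s)$.
\end{enumerate}
\end{theor}
\begin{proof}
If (ii) holds, then $G_{n,r}\cong G_{m,s}$ by Corollary \ref{C:gcd}. Passing to commutator subgroups gives (i).

Assume (i). For $q\geq1$, let $N_{n,r}(q)$ be the number of conjugacy classes of $G_{n,r}^+$ whose elements satisfy $g^q=1$. Then $N_{n,r}(q)=N_{m,s}(q)$ for all $q$. By Lemma \ref{L:types},
\begin{equation}\label{E:count}
N_{n,r}(q)=\sum_I\,\bigl|\sigma_I^{-1}(r)\bigr|,
\end{equation}
where $I$ runs through the nonempty sets of positive divisors of $q$.

First let $q$ be an odd prime not dividing $(n-1)(m-1)$. The sets $\{1\}$, $\{q\}$ and $\{1,q\}$ contribute $1$, $1$ and $d$ to \eqref{E:count}. Thus $N_{n,r}(q)=n+1$, and likewise $N_{m,s}(q)=m+1$. Hence $m=n$.

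Suppose now that $\gcd(d,r)\neq\gcd(d,s)$. After interchanging $r$ and $s$ if necessary, some prime power $p^j$ divides $d$ and $s$, but not $r$. Take $q=p^{j+1}$, and compare the sums \eqref{E:count} for $r$ and $s$ term by term.

For each $I$, a vector with one entry $p$ and all other entries $0$ lies in $A_I$. So the image of $\sigma_I$ contains a power of $p$, and is therefore generated by a divisor $p^i$ of $d$. If this image contains $r$, then $i<j$, so it also contains $s$. All nonempty fibres of a homomorphism have the same size, whence
$$\bigl|\sigma_I^{-1}(r)\bigr|\leq\bigl|\sigma_I^{-1}(s)\bigr|.$$
For $I=\{p^j,p^{j+1}\}$ the inequality is strict. Indeed, $(1-p,1)$ lies in $A_I$ and is sent to $p^j$, so the image of $\sigma_I$ is generated by $p^j$, and contains $s$ but not $r$. Thus $N_{n,r}(q)<N_{n,s}(q)$, a contradiction. This proves (ii).
\end{proof}

\end{document}
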